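\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Sc}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\vol}{\,d\mathrm{vol}}

\begin{document}

\title{Characterization of the massless Dirac operator by its eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an arbitrary elliptic self-adjoint first order system on a closed manifold of odd dimension $n\ge3$, or an arbitrary graded one in even dimension. Neither the number of equations nor the algebraic form of the principal symbol is prescribed. The principal symbol defines a Riemannian metric, and we show that three numbers computed from the eigenvalues are successively bounded below by integrals depending on this metric alone. All three bounds are attained if and only if the system is locally gauge equivalent to the massless Dirac operator. The earlier criteria of Chervova, Downes and Vassiliev and of Li and Strohmaier require pointwise information on eigenfunctions and presuppose the Clifford relations. For an open dense set of metrics on a spin manifold we prove more: the eigenvalues single out the massless Dirac operator globally, up to gauge and sign. Explicit isospectral examples show that neither the genericity nor the grading can be dropped.
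\end{abstract}

\tableofcontents

\section{Main results}
\label{main}

Let $M$ be a connected closed manifold of dimension $n\ge2$, let $E$ be a Hermitian vector bundle over $M$ of any rank $r\ge1$, and let $A$ be a first order differential operator with smooth coefficients acting on $E$-valued half-densities. Locally $A=-i\sigma^\alpha(x)\,\partial/\partial x^\alpha$ plus a term of order zero, and the principal symbol is $A_1(x,\xi)=\sigma^\alpha(x)\,\xi_\alpha$. Repeated indices are summed. We call $A$ \emph{admissible} if
\begin{itemize}
\item it is formally self-adjoint, and $A_1(x,\xi)$ is invertible for $\xi\ne0$;
\item in the case of even $n$, it is \emph{graded}: $ZA=-AZ$ for some smooth Hermitian endomorphism $Z$ of $E$ with $Z^2=I$.
\end{itemize}
Thus in odd dimension every elliptic self-adjoint first order system is admissible. Two operators are \emph{gauge equivalent} if they are intertwined by a unitary bundle isomorphism covering the identity of $M$. We say that $A$ is \emph{locally a massless Dirac operator} if near every point it is gauge equivalent to the operator (\ref{Whalf}) of Appendix~\ref{dirac}. The latter has
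\[
r_0:=2^{\lfloor n/2\rfloor}
\]
components.

The spectrum of $A$ is discrete. We write $\lambda_1\le\lambda_2\le\dots$ for the positive eigenvalues and $\mu_1\le\mu_2\le\dots$ for the moduli of all the eigenvalues, repeated according to multiplicity. Our spectral data are the first three coefficients of the expansion
\begin{equation}
\label{heat}
\Theta(t):=\sum_ke^{-t\mu_k^2}\sim(4\pi t)^{-n/2}\,(h_0+h_1t+h_2t^2+\dots),\qquad t\to0^+.
\end{equation}

Chervova, Downes and Vassiliev \cite[Theorem 1.2]{CDV} characterized the massless Dirac operator among systems with $n=3$, $E=M\times\mathbb{C}^2$ and $\tr A_1=0$. Their criterion has two parts, each imposed at all points of $M$: a)~$A$ has scalar subprincipal symbol, and b)~the spectral function
\[
e(\lambda,x,x):=\sum_{0<\lambda_k<\lambda}\|v_k(x)\|^2,
\]
built from orthonormal eigenfunctions $v_k$, has no term of order $\lambda^2$ in its asymptotics. Condition a) is not spectral, and condition b) involves eigenfunctions. Li and Strohmaier \cite[Theorem 1.3]{LS} extended the result to any dimension and rank. They assume that $A_1^2$ is scalar, and prove that the second coefficient of the \emph{matrix-valued} spectral function vanishes identically if and only if $A$ is the Dirac operator of some Clifford connection. This criterion again involves eigenfunctions, and it does not detect a magnetic field.

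Our goal is a criterion which uses eigenvalues only and presupposes nothing about the structure of $A$. To state it we extract three geometric data from the operator.

\medskip

\textbf{First datum: the \emph{metric}.}
By ellipticity, the formula
\begin{equation}
\label{metric}
|\xi|^2=g^{\alpha\beta}(x)\,\xi_\alpha\xi_\beta:=\frac1r\tr\bigl(A_1(x,\xi)^2\bigr)
\end{equation}
defines a Riemannian metric $g$, which we call the metric of $A$. It agrees with the metric of \cite{CDV} in the setting of that paper. We use $g$ to identify half-densities with sections of $E$, and we put
\begin{equation}
\label{kappa}
\begin{gathered}
\kappa_0:=r_0\Vol M,\qquad \kappa_1:=-\frac{r_0}{12}\int_M\Sc\vol,\\
\kappa_2:=\frac{r_0}{1440}\int_M\bigl(5\,\Sc^2-8|\Ric|^2-7|\Riem|^2\bigr)\vol.
\end{gathered}
\end{equation}
Here $|\Ric|^2$ and $|\Riem|^2$ are the sums of squares of all components of the Ricci and Riemann tensors in an orthonormal frame.

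\medskip

\textbf{Second datum: the \emph{potential}.}
We say that $A$ is \emph{of spinor type} if $r=r_0$ and $A_1(x,\xi)^2=|\xi|^2I$. An admissible operator of spinor type has a canonical decomposition
\begin{equation}
\label{decomposition}
A=-i\sigma^\alpha\nabla_\alpha+V,\qquad V=\sum_{q\text{ odd},\ 3\le q\le n}V_q\,,
\end{equation}
see Lemma~\ref{decomposition lemma}. Here $\nabla$ is a unitary connection for which $\sigma$ is parallel, and $V_q$ is a Hermitian endomorphism with $\sigma_\alpha V_q\sigma^\alpha=(2q-n)V_q$.

\medskip

\textbf{Third datum: the \emph{magnetic field}.}
This is the real 2-form $F$ defined by $\tr\Omega=ir_0F$, where $\Omega$ is the curvature of the connection in (\ref{decomposition}).

\medskip

The coefficients in (\ref{heat}) measure these data one after another.

\begin{theorem}
\label{T1}
Let $A$ be admissible.
\begin{enumerate}
\item[(a)] We have $h_0\ge\kappa_0$, with equality if and only if $A$ is of spinor type.
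\item[(b)] If $A$ is of spinor type, then
\[
h_1=\kappa_1+\sum_{q\ge3}(q-1)\int_M\tr(V_q^2)\vol.
\]
\item[(c)] If, in addition, $V=0$, then
\[
h_2=\kappa_2+\frac{r_0}6\int_MF_{\alpha\beta}F^{\alpha\beta}\vol.
\]
\end{enumerate}
\end{theorem}

Sections \ref{reduction}--\ref{coefficients} contain the proof of Theorem~\ref{T1}. It leads to our main result, which is proved in Section~\ref{proof2}.

\begin{theorem}
\label{T2}
For an admissible operator $A$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is locally a massless Dirac operator;
\item[(ii)] $h_0=\kappa_0$, $h_1=\kappa_1$ and $h_2=\kappa_2$;
\item[(iii)] $(4\pi t)^{n/2}\,\Theta(t)\le\kappa_0+\kappa_1t+\kappa_2t^2+o(t^2)$ as $t\to0^+$.
\end{enumerate}
If $n$ is odd, the positive eigenvalues suffice to test (ii):
\begin{equation}
\label{residue}
h_j=(4\pi)^{n/2}\,\Gamma\Bigl(\frac n2-j\Bigr)\operatorname*{Res}_{s=n-2j}\sum_k\lambda_k^{-s}.
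\end{equation}
Moreover, for odd $n$, two admissible operators with
\begin{equation}
\label{close}
\lambda_{k+k_0}(A')=\lambda_k(A)+o(k^{-3/n}),\qquad k\to\infty,
\end{equation}
for some fixed integer $k_0$ have the same $h_0$, $h_1$ and $h_2$.
\end{theorem}

\begin{remark}
\label{comparison}
An operator of the class treated in \cite{CDV} is of spinor type and can be written as $A=W_{1/2}+\sigma^\alpha a_\alpha+\phi I$ with a real 1-form $a$ and a real function $\phi$. Conditions a) and b) say that $a=0$ and $\phi=0$ respectively, see \cite[Section 6]{AFV}. Here $V=\phi I$, $F=da$ and
\[
h_1=-\frac16\int_M\Sc\vol+4\int_M\phi^2\vol,
\qquad
\kappa_2=-\frac1{20}\int_M\Bigl|\Ric-\frac{\Sc}3\,g\Bigr|^2\vol.
\]
So the pointwise condition b) is equivalent to the single numerical equality $h_1=\kappa_1$. No spectral condition can be equivalent to a), because conjugation by $e^{i\psi}$ changes $a$ by an exact form. Its local gauge invariant content is $da=0$, and given b) this is the equality $h_2=\kappa_2$. If $H^1(M;\mathbb{R})=0$, the two equalities give $e^{i\psi}Ae^{-i\psi}=W_{1/2}$ on the whole of $M$. Finally, the hypotheses $r=2$ and $\tr A_1=0$ of \cite{CDV} have become consequences of $h_0=\kappa_0$.
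\end{remark}

Next we pass from local to global equivalence. Suppose that $M$ carries a metric $g_0$ and a spin structure, with massless Dirac operator $W$. Let $W_L$ denote $W$ twisted by a Hermitian line bundle $L$ with a unitary connection. Note that $-W$ is also a massless Dirac operator, obtained by inverting the frames. The next theorem needs only inequalities between eigenvalues. In particular, it applies to every admissible operator with metric $g_0$ which is isospectral to $W$.

\begin{theorem}
\label{T3}
Let $A$ be an admissible operator on $M$ such that
\[
g^{\alpha\beta}\xi_\alpha\xi_\beta\le g_0^{\alpha\beta}\xi_\alpha\xi_\beta\quad\text{on }T^*M,
\qquad
\mu_k(A)\ge\mu_k(W)\quad\text{for all }k.
\]
\begin{enumerate}
\item[(a)] Then $g=g_0$, $\mu_k(A)=\mu_k(W)$ for all $k$, and $A$ is gauge equivalent to $W_L$ or $-W_L$ with $L$ flat.
\item[(b)] If $g_0$ belongs to the set $\mathcal{G}$ defined in Section~\ref{geodesics}, then $A$ is gauge equivalent to $W$ or $-W$. The set $\mathcal{G}$ is open and dense in the $C^\infty$ topology, and it contains all metrics if $H_1(M;\mathbb{Z})=0$.
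\end{enumerate}
\end{theorem}

Theorem~\ref{T3} is proved in Sections \ref{geodesics} and \ref{proof3}. Its genericity assumption and the grading assumption in even dimension are both needed, even if the whole spectral function is known.

\begin{theorem}
\label{T4}
\begin{enumerate}
\item[(a)] On a certain flat 3-torus there is an admissible $2\times2$ operator which has the same metric, eigenvalues and spectral function as a massless Dirac operator, but is not gauge equivalent to any massless Dirac operator.
\item[(b)] For every even $n\ge4$ there is a self-adjoint operator of spinor type on $\mathbb{S}^2\times\mathbb{S}^{n-2}$, not graded, which has the same metric, eigenvalues and spectral function as the massless Dirac operator, but is not locally a massless Dirac operator.
\end{enumerate}
\end{theorem}

These examples are constructed in Appendix~\ref{examples}. Theorem~\ref{T2} also fails for ungraded operators with $n=2$, as we show there. We do not know whether the eigenvalues with their signs suffice in that one case. Let us also stress that our criteria compare the eigenvalues with the metric. We make no claim that the metric itself is spectrally determined.

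Several ingredients of the proofs are known. Part (b) of Theorem~\ref{T1} is a diagonalized form of a formula of Branson and Gilkey \cite{BG}, and the map $V\mapsto\sigma_\alpha V\sigma^\alpha$ is also central to \cite{LS}. The idea that $h_1$ singles out the Dirac operator as an extremum is due to Connes \cite{Connes}, see also Rennie \cite{Rennie}. In that setting the Clifford relations and a charge conjugation, which excludes magnetic potentials, are provided by the axioms of a real spectral triple. Part (c) is the familiar Yang--Mills term in Gilkey's formula \cite{Gilkey,CC}. The local density of $\kappa_1$ for $n=3$ is the third Weyl coefficient of \cite{CV}, up to normalization. Heat coefficients of first order systems with non-scalar $A_1^2$ were studied by Avramidi \cite{Avramidi}. Theorem~\ref{T3}(a) is in the spirit of Davies' version \cite{Davies} of Ambarzumyan's theorem for Schr\"odinger operators. Reading holonomy off the wave trace is an established technique, used on Anosov manifolds in \cite{CL,DF}. Other isospectral connections and twisted Dirac operators can be found in \cite{Kuwabara,MP}. To our knowledge, Theorem~\ref{T1}(a) and Theorems \ref{T2}--\ref{T4} are new.

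\section{Reduction to operators of spinor type}
\label{reduction}

We use the following standard facts \cite[Chapter 1]{Gilkey}. They hold whenever $A$ is an elliptic self-adjoint first order differential operator, whether or not $A_1^2$ is scalar. The expansion (\ref{heat}) exists and contains only the powers displayed. Each $h_j$ is the integral of a density determined locally, and gauge invariantly, by $A^2$. The leading coefficient is
\begin{equation}
\label{h0}
h_0=\pi^{-n/2}\int_{T^*M}\tr e^{-A_1(x,\xi)^2}\,d\xi\,dx.
\end{equation}
Finally, there are constants $h_j'$ such that
\begin{equation}
\label{odd heat}
\Tr\bigl(Ae^{-tA^2}\bigr)\sim\sum_{j\ge0}h'_j\,t^{j-n/2},\qquad t\to0^+.
\end{equation}

\begin{lemma}
\label{rank}
Ellipticity and self-adjointness imply $r\ge r_0$.
\end{lemma}

\emph{Proof\ }
Write $r=2^b\cdot(\text{odd number})$. Adams, Lax and Phillips \cite{ALP} proved that a system of Hermitian $r\times r$ matrices, all of whose nontrivial real linear combinations are invertible, has at most $2b+1$ members. The matrices $\sigma^1(x),\dots,\sigma^n(x)$ form such a system. Hence $n\le2b+1$, that is, $b\ge\lfloor n/2\rfloor$.~$\square$

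\medskip

By (\ref{metric}), the arithmetic mean of the eigenvalues of $A_1(x,\xi)^2$ is $|\xi|^2$. Strict convexity of the exponential gives
\[
\tr e^{-A_1(x,\xi)^2}\ge r\,e^{-|\xi|^2},
\]
with equality exactly when $A_1(x,\xi)^2=|\xi|^2I$. Inserting this in (\ref{h0}) and using Lemma~\ref{rank}, we obtain
\[
h_0\ge r\Vol M\ge r_0\Vol M.
\]
By continuity of the integrand, the first inequality is an equality if and only if $A_1^2=|\xi|^2I$ everywhere. The second is an equality if and only if $r=r_0$. This proves Theorem~\ref{T1}(a).

\section{The connection and the potential}
\label{connection}

Throughout this section $A$ is of spinor type. Given a local orthonormal frame $e_j$ with dual coframe $e^j$, put $\gamma^j:=\sigma^\alpha e^j{}_\alpha$. Polarizing $A_1^2=|\xi|^2I$ yields
\[
\gamma^j\gamma^k+\gamma^k\gamma^j=2\delta^{jk}I.
\]
We apply Property 1 of Appendix~\ref{dirac}. After inverting the frame if necessary, the linear maps $\mathbb{C}^{r_0}\to E_x$ which intertwine the constant matrices $s^j$ with the $\gamma^j$ form a smooth line bundle, and each of them is a multiple of a unitary map. A local section of this bundle, suitably normalized, is a unitary trivialization of $E$ in which $\gamma^j=s^j$. In particular, only scalars commute with all the $\gamma^j$.

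A \emph{Clifford connection} is a unitary connection on $E$ which, combined with the Levi-Civita connection, makes $\sigma$ parallel. In the above trivialization the spin connection $\partial_\alpha+\omega_\alpha$ of (\ref{W}) is a Clifford connection. The difference of two Clifford connections is skew-Hermitian and commutes with all the $\gamma^j$. So, locally, the general Clifford connection is
\begin{equation}
\label{local connection}
\nabla_\alpha=\partial_\alpha+\omega_\alpha+ia_\alpha
\end{equation}
with a real 1-form $a$. Global Clifford connections are obtained by a partition of unity. The curvature of (\ref{local connection}) is $\Omega=\Omega^S+i\,da$, where the curvature $\Omega^S$ of the spin connection is trace-free. Hence $F=da$.

On Hermitian endomorphisms of $E$, with the inner product $\tr(VV')$, consider the map
\[
\Phi(V):=\frac12\bigl(nV+\sigma_\alpha V\sigma^\alpha\bigr)=\sum_{j=1}^n\frac{V+\gamma^jV\gamma^j}2\,.
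\]
The maps $V\mapsto\gamma^jV\gamma^j$ (no summation) are commuting orthogonal involutions. Therefore $\Phi$ is symmetric and its eigenvalues lie in $\{0,1,\dots,n\}$. The eigenspace with eigenvalue $q$ is spanned by endomorphisms which commute with $q$ of the $\gamma^j$ and anticommute with the other $n-q$. We write $V=\sum_{q=0}^nV_q$ for the corresponding orthogonal decomposition. It is smooth and independent of the frame, because the spectral projections are polynomials in $\Phi$.

\begin{lemma}
\label{decomposition lemma}
There is a unique Clifford connection $\nabla$ for which the endomorphism $V:=A+i\sigma^\alpha\nabla_\alpha$ has $V_1=0$. If $A$ is admissible, then $V_q=0$ for all even $q$.
\end{lemma}

\emph{Proof\ }
For any Clifford connection the operator $D:=-i\sigma^\alpha\nabla_\alpha$ is formally self-adjoint with principal symbol $A_1$, so $V=A-D$ is a Hermitian endomorphism. If an endomorphism commutes with $\gamma^j$ and anticommutes with all the other generators, then its product with $\gamma^j$ commutes with every generator and is a scalar. Thus the eigenspace $q=1$ consists precisely of the endomorphisms $\sigma^\alpha a_\alpha$ with real $a$. Replacing $\nabla$ by $\nabla+ia$ subtracts $\sigma^\alpha a_\alpha$ from $V$. This proves the first assertion.

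Put $\Pi:=\gamma^1\cdots\gamma^n$. Then $\Pi V_q\Pi^{-1}=(-1)^{n-q}V_q$. If $n$ is odd, $\Pi$ is a scalar, so $V_q\ne0$ forces $n-q$ to be even and $q$ to be odd.

If $n$ is even, both $Z$ and $\Pi$ anticommute with all the $\gamma^j$. Hence $Z=c\,\Pi$ with a scalar $c$, and $c$ is locally constant since $Z^2=I$ and $\Pi^2=\pm I$. The endomorphism $\Pi$ is parallel, so it anticommutes with $D$ as well as with $A$, and therefore with $V$. Now $V_q\ne0$ forces $n-q$ to be odd, and $q$ is again odd.~$\square$

\medskip

This establishes (\ref{decomposition}). The decomposition is local and respects gauge equivalence.

\begin{lemma}
\label{local lemma}
An admissible operator is locally a massless Dirac operator if and only if it is of spinor type, $V=0$ and $F=0$.
\end{lemma}

\emph{Proof\ }
The operator (\ref{W}) is of spinor type and has $V=0$ and $a=0$, which gives necessity. Conversely, if $V=0$ then locally $A=W+\sigma^\alpha a_\alpha$ by (\ref{local connection}). If also $F=0$, then $a=d\psi$ on a ball, and there $e^{i\psi}Ae^{-i\psi}=W$.~$\square$

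\section{Calculation of the coefficients $h_1$ and $h_2$}
\label{coefficients}

Let $P=\nabla^*\nabla+Q$, where $\nabla$ is a unitary connection with curvature $\Omega$ and $Q$ is a Hermitian endomorphism. Gilkey's formulae \cite[Section 4.1]{Gilkey} for the coefficients in the expansion of $(4\pi t)^{n/2}\Tr e^{-tP}$ are
\begin{align}
h_1&=\int_M\tr\Bigl(\frac{\Sc}6I-Q\Bigr)\vol,\label{G1}\\
h_2&=\frac1{360}\int_M\tr\Bigl(180\,Q^2-60\,\Sc\,Q+30\,\Omega_{jk}\Omega_{jk}\notag\\
&\hspace{3cm}+\bigl(5\,\Sc^2-2|\Ric|^2+2|\Riem|^2\bigr)I\Bigr)\vol.\label{G2}
\end{align}
Latin indices refer to an orthonormal frame, which we take to be parallel at the point under consideration.

Let $A=D+V$ be the decomposition of Lemma~\ref{decomposition lemma}. The Lichnerowicz formula \cite[Chapter II, \S8]{LM} reads
\begin{equation}
\label{Lich}
D^2=\nabla^*\nabla+\frac{\Sc}4I+\mathcal{F},\qquad\mathcal{F}:=-\frac i2F_{jk}\gamma^j\gamma^k,
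\end{equation}
and $\tr\mathcal{F}=0$. Put $G_j:=\frac12(\gamma^jV+V\gamma^j)$. These endomorphisms are Hermitian, so $\nabla'_j:=\nabla_j+iG_j$ is a unitary connection. We have
\begin{align*}
DV+VD&=-2iG_j\nabla_j-i\gamma^j(\nabla_jV),\\
\nabla'^*\nabla'&=\nabla^*\nabla-2iG_j\nabla_j-i(\nabla_jG_j)+G_jG_j.
\end{align*}
Consequently $A^2=\nabla'^*\nabla'+Q$ with
\[
Q=\frac{\Sc}4I+\mathcal{F}+V^2-G_jG_j-\frac i2\,[\gamma^j,\nabla_jV].
\]
Cyclicity of the trace gives
\[
\tr(G_jG_j)=\tr\bigl(V\Phi(V)\bigr)=\sum_qq\tr(V_q^2).
\]
The commutator is trace-free, so (\ref{G1}) becomes
\begin{equation}
\label{h1}
h_1=\kappa_1+\sum_{q=0}^n(q-1)\int_M\tr(V_q^2)\vol.
\end{equation}
For admissible $A$ the terms with $q=0,1,2$ are absent by Lemma~\ref{decomposition lemma}. This proves Theorem~\ref{T1}(b).

Now suppose that $V=0$. Then $A^2=D^2$, and (\ref{G2}) applies with $Q=\frac14\Sc\,I+\mathcal{F}$ and $\Omega=\Omega^S+iF$. By (\ref{traces}) and (\ref{spin curvature}),
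\begin{gather*}
\tr Q=\frac{r_0}4\,\Sc,\qquad
\tr Q^2=\frac{r_0}{16}\,\Sc^2+\frac{r_0}2F_{jk}F_{jk},\\
\tr(\Omega_{jk}\Omega_{jk})=-\frac{r_0}8|\Riem|^2-r_0F_{jk}F_{jk}.
\end{gather*}
The integrand in (\ref{G2}) is therefore $r_0$ times
\[
\Bigl(\frac{45}4-15+5\Bigr)\Sc^2-2|\Ric|^2+\Bigl(2-\frac{15}4\Bigr)|\Riem|^2+(90-30)F_{jk}F_{jk}.
\]
Dividing by 360 and comparing with (\ref{kappa}), we obtain Theorem~\ref{T1}(c).

\section{Proof of Theorem \ref{T2}}
\label{proof2}

We treat the equivalence first and the statements about positive eigenvalues second.

\medskip

\emph{Part 1\ }
Lemma~\ref{local lemma} and Theorem~\ref{T1} show that (i) implies (ii), and (ii) implies (iii) by (\ref{heat}). Assume (iii), which says that
\[
(h_0-\kappa_0)+(h_1-\kappa_1)\,t+(h_2-\kappa_2)\,t^2\le o(t^2).
\]
Letting $t\to0^+$ gives $h_0\le\kappa_0$. By Theorem~\ref{T1}(a), $h_0=\kappa_0$ and $A$ is of spinor type. Dividing by $t$ we then get $h_1\le\kappa_1$, so by Theorem~\ref{T1}(b) we have $h_1=\kappa_1$ and $V=0$. Dividing by $t$ once more we get $h_2\le\kappa_2$, so $F=0$ by Theorem~\ref{T1}(c). Lemma~\ref{local lemma} now gives (i).

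\medskip

\emph{Part 2\ }
Let $n$ be odd. Put $\zeta(s):=\sum|\lambda|^{-s}$ and $\eta(s):=\sum(\operatorname{sgn}\lambda)|\lambda|^{-s}$, with summation over the nonzero eigenvalues of $A$. For $\operatorname{Re}s>n$,
\begin{align*}
\Gamma\Bigl(\frac s2\Bigr)\,\zeta(s)&=\int_0^\infty t^{s/2-1}\bigl(\Theta(t)-\dim\ker A\bigr)\,dt,\\
\Gamma\Bigl(\frac{s+1}2\Bigr)\,\eta(s)&=\int_0^\infty t^{(s-1)/2}\Tr\bigl(Ae^{-tA^2}\bigr)\,dt.
\end{align*}
By (\ref{heat}), $\zeta$ continues meromorphically, and at the odd integer $s=n-2j$ it has at most a simple pole, with residue $2(4\pi)^{-n/2}h_j/\Gamma(\frac n2-j)$. By (\ref{odd heat}), $\eta$ can have poles only at the even integers $n-1-2j$. Since $\sum_k\lambda_k^{-s}=\frac12(\zeta(s)+\eta(s))$, formula (\ref{residue}) follows.

Finally, assume (\ref{close}). From $\Theta(t)=O(t^{-n/2})$ we get $\lambda_k\ge\mu_k\ge c\,k^{1/n}$ for large $k$, with $c>0$. As $n\ge3$, the mean value inequality gives
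\[
\lambda_{k+k_0}(A')^{-s}-\lambda_k(A)^{-s}=o\bigl(k^{-(\operatorname{Re}s+4)/n}\bigr)
\]
uniformly for bounded $s$ with $\operatorname{Re}s\ge n-4$. Finitely many terms contribute an entire function. So the difference of the two functions $\sum_k\lambda_k^{-s}$ is holomorphic for $\operatorname{Re}s>n-4$, and it is $o(1/(s-n+4))$ as $s$ decreases to $n-4$ along the real axis. The residues at $n$, $n-2$ and $n-4$ therefore coincide.~$\square$

\section{Closed geodesics of a generic metric}
\label{geodesics}

In this section $M$ is oriented. We identify closed geodesics which differ by a shift or reversal of the parameter, and we regard iterates as distinct closed geodesics. A closed geodesic is \emph{nondegenerate} if $1$ is not an eigenvalue of its linearized Poincar\'e map. Let $\mathcal{G}$ be the set of metrics for which there exists $\ell_0>0$ such that
\begin{enumerate}
\item[(G1)] the closed geodesics of length $\le\ell_0$ are nondegenerate and have pairwise distinct lengths;
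\item[(G2)] parallel transport around a primitive closed geodesic of length $\le\ell_0$ never has the eigenvalue $-1$;
\item[(G3)] the primitive closed geodesics of length $<\ell_0$ generate $H_1(M;\mathbb{Z})$.
\end{enumerate}

\begin{lemma}
\label{generic}
The set $\mathcal{G}$ is open and dense in the $C^\infty$ topology. If $H_1(M;\mathbb{Z})=0$, it contains every metric.
\end{lemma}

\emph{Proof\ }
For the last claim take $\ell_0$ smaller than the injectivity radius.

Suppose that all closed geodesics of length $\le\ell_0$ are nondegenerate. Then they are finite in number. By the implicit function theorem each has a unique continuation to nearby metrics, along which its length, Poincar\'e map and parallel transport vary continuously. Its homology class and its primitivity are unchanged. By compactness, every closed geodesic of length $\le\ell_0$ of a sufficiently close metric is one of these continuations. Hence $\mathcal{G}$ is open.

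By the bumpy metric theorem \cite{Abraham,Anosov}, metrics all of whose closed geodesics are nondegenerate are dense. So it suffices to approximate such a metric by elements of $\mathcal{G}$. Choose finitely many loops generating $H_1(M;\mathbb{Z})$, and choose $\ell_0$ larger than their lengths and different from the length of every closed geodesic. A noncontractible loop is freely homotopic to a closed geodesic of no greater length, so (G3) holds.

Let $c_1,\dots,c_N$ be the primitive closed geodesics of length $<\ell_0$. They have finitely many intersections and self-intersections. We can therefore pick on each $c_i$ a short arc with a tubular neighbourhood which meets $c_1\cup\dots\cup c_N$ only in that arc, these neighbourhoods being disjoint. In Fermi coordinates $(u,y^1,\dots,y^{n-1})$ along the arc the metric is $du^2+|dy|^2+O(|y|^2)$. We add to it the tensor
\[
f(u)\,\beta(y)\,\bigl(\varepsilon\,du^2+2K_{ab}\,y^b\,du\,dy^a\bigr).
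\]
Here $f\ge0$ and $\beta$ are cut-off functions with $\int f\,du=1$ and $\beta=1$ near $y=0$. The number $\varepsilon$ and the real skew-symmetric matrix $K$ are small and depend on $i$. On $y=0$ the new Christoffel symbols satisfy
\[
\left\{{a\atop uu}\right\}=0,\qquad\left\{{u\atop ub}\right\}=0,\qquad\left\{{a\atop ub}\right\}=f(u)K_{ab}.
\]
So $c_i$ remains a geodesic, up to parametrization, and its length increases strictly with $\varepsilon$. The parallel transport $U\in\mathrm{SO}(n-1)$ of normal vectors around $c_i$, based at the start of the arc, is replaced by $Ue^{-K}$.

The real-analytic function $K\mapsto\det(I+Ue^{-K})$ is not identically zero, because $e^K=U$ for some $K$. Hence it is nonzero for some arbitrarily small $K$, and this secures (G2). We choose the numbers $\varepsilon$ so that the lengths of $c_1,\dots,c_N$ become linearly independent over $\mathbb{Q}$. If the perturbation is small, the continuation argument above shows that all closed geodesics of length $\le\ell_0$ are still nondegenerate and are iterates of the $c_i$. Thus (G1) holds, and (G3) persists.~$\square$

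\section{Proof of Theorem \ref{T3}}
\label{proof3}

\emph{Part (a)\ }
The hypothesis on eigenvalues gives $\Theta_A(t)\le\Theta_W(t)$, so $h_0(A)\le h_0(W)$. The hypothesis on metrics gives $\det g_{\alpha\beta}\ge\det(g_0)_{\alpha\beta}$, with equality only where $g=g_0$. By Theorem~\ref{T1}(a),
\[
h_0(A)\ge r_0\Vol(M,g)\ge r_0\Vol(M,g_0)=h_0(W).
\]
Hence $g=g_0$. Now $W$ satisfies condition (iii) of Theorem~\ref{T2}, and therefore so does $A$. It follows that $A$ is of spinor type with $V=0$ and $F=0$.

Let $S$ be the spinor bundle on which $W$ acts. If $n$ is odd, the scalar $\gamma^1\cdots\gamma^n$, computed in positively oriented orthonormal frames, is constant on $M$. Replacing $A$ by $-A$ if necessary, we may assume that it is the same for $A$ and $W$. By Property 1 of Appendix~\ref{dirac}, for either parity of $n$ the maps $S_x\to E_x$ intertwining the two principal symbols form a Hermitian line bundle $L$. Evaluation is a unitary isomorphism $S\otimes L\to E$. By (\ref{local connection}), it identifies $\nabla$ with the tensor product of the spin connection and a unitary connection on $L$ of curvature $iF=0$. Thus $A$ is gauge equivalent to $W_L$ with $L$ flat.

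In particular, $A^2$ and $W^2$ are locally gauge equivalent, so all their coefficients $h_j$ agree. Therefore
\[
\sum_k\bigl(e^{-t\mu_k(W)^2}-e^{-t\mu_k(A)^2}\bigr)=O(t^2),\qquad t\to0^+.
\]
All the terms are nonnegative, so each is $O(t^2)$. This forces $\mu_k(A)=\mu_k(W)$.

\medskip

\emph{Part (b)\ }
We use the Duistermaat--Guillemin trace formula \cite{DG} in its version for vector bundles, see \cite[Section 1.3]{CL} and also \cite{Sandoval}. Let $P=\nabla^*\nabla+Q\ge0$ be as in Section~\ref{coefficients}, with eigenvalues $\mu_k^2$. Suppose that $c$ is the only closed geodesic of length $\ell$, and that it is primitive and nondegenerate. Then, near $t=\ell$,
\begin{equation}
\label{wave}
\sum_ke^{-i\mu_kt}=\frac{C_c\,\operatorname{Re}\tr\operatorname{Hol}_\nabla(c)}{t-\ell-i0}\quad\bmod L^1_{\mathrm{loc}},
\end{equation}
where $C_c\ne0$ depends only on the metric and on $c$. The real part arises from the two orientations of $c$. They have the same Morse index and the same Poincar\'e determinant, while their holonomies are mutually inverse unitary maps.

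Let $\chi:H_1(M;\mathbb{Z})\to\mathrm{U}(1)$ be the holonomy of the flat bundle $L$. Let $c$ be a primitive closed geodesic of length $<\ell_0$, with either orientation, and let $\tau(c)$ be the holonomy of the spin connection around $c$. By (\ref{spin trace}) and (G2), $\tr\tau(c)$ is real and nonzero. By (\ref{Lich}) and (G1), formula (\ref{wave}) applies to $W_L^2$ and to $W^2$. These operators have the same eigenvalues by part (a), so
\[
\operatorname{Re}\chi(c)\cdot\tr\tau(c)=\tr\tau(c).
\]
Hence $\chi(c)=1$, and by (G3) the character $\chi$ is trivial. Thus $L$ has a parallel unit section, which gives a gauge equivalence between $W_L$ and $W$. The remaining assertions are contained in Lemma~\ref{generic}.~$\square$

\appendix

\section{The massless Dirac operator in dimension $n$}
\label{dirac}

Fix Hermitian $r_0\times r_0$ matrices $s^1,\dots,s^n$ with $s^js^k+s^ks^j=2\delta^{jk}I$. For $n=3$ we take the Pauli matrices. Given a local orthonormal frame $e_j$ of a Riemannian metric, put $\sigma^\alpha:=s^je_j{}^\alpha$ and
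\begin{equation}
\label{W}
W:=-i\sigma^\alpha(\partial_\alpha+\omega_\alpha),\qquad
\omega_\alpha:=\frac14\,\sigma_\beta\Bigl(\partial_\alpha\sigma^\beta+\left\{{\beta\atop\alpha\delta}\right\}\sigma^\delta\Bigr),
\end{equation}
where the braces denote Christoffel symbols. The corresponding operator on half-densities is
\begin{equation}
\label{Whalf}
W_{1/2}:=(\det g_{\alpha\beta})^{1/4}\,W\,(\det g_{\alpha\beta})^{-1/4}.
\end{equation}
For $n=3$ this is the definition used in \cite{CDV}. Our identification of half-densities with sections turns $W_{1/2}$ into $W$. The properties below are classical, see \cite[Chapters I and II]{LM}.

\medskip

\textbf{Property 1.}
The $s^j$ generate the full matrix algebra. Any other system of Hermitian $r_0\times r_0$ matrices with the same relations is unitarily equivalent to $(s^j)$ if $n$ is even, and to exactly one of $(s^j)$ and $(-s^j)$ if $n$ is odd. In the odd case the product $s^1\cdots s^n$ is a scalar, which distinguishes the two possibilities. In all dimensions
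\begin{equation}
\label{traces}
\tr(s^js^k)=r_0\delta^{jk},\qquad
\tr(s^js^ks^ls^m)=r_0\bigl(\delta^{jk}\delta^{lm}-\delta^{jl}\delta^{km}+\delta^{jm}\delta^{kl}\bigr).
\end{equation}

\textbf{Property 2.}
The spin connection $\partial_\alpha+\omega_\alpha$ is unitary and makes $\sigma$ parallel. With a suitable sign convention for the Riemann tensor, its curvature is
\begin{equation}
\label{spin curvature}
\Omega^S_{jk}=\frac14\,\Riem_{jklm}\,s^ls^m.
\end{equation}

\textbf{Property 3.}
A spin structure glues the operators (\ref{W}) into an admissible operator on the spinor bundle $S$. This is what we mean by a massless Dirac operator on $M$. Twisting it by a flat line bundle with holonomy in $\{\pm1\}$ gives the massless Dirac operator of another spin structure.

\medskip

\textbf{Property 4.}
The holonomy $\tau$ of the spin connection around a loop lies in $\mathrm{Spin}(n)$ and covers the Levi-Civita parallel transport. If the latter has rotation angles $\theta_1,\dots,\theta_{\lfloor n/2\rfloor}$, then
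\begin{equation}
\label{spin trace}
\tr\tau=\pm\prod_{j=1}^{\lfloor n/2\rfloor}2\cos\frac{\theta_j}2\,.
\end{equation}

\section{Isospectral examples on a torus and on spheres}
\label{examples}

This appendix proves Theorem~\ref{T4}.

\medskip

\emph{The torus.}
Consider the lattice
\[
X:=\{m\in\mathbb{Z}^3:\ m_1+m_2+2m_3\equiv0\pmod4\}.
\]
Let $M=\mathbb{R}^3/\Lambda$ with the Euclidean metric, where $\Lambda$ consists of those $w$ for which $m\cdot w\in2\pi\mathbb{Z}$ for all $m\in X$. For $p\in\mathbb{R}^3$ define
\[
A^{(p)}:=s^j\,(-i\,\partial/\partial x^j+p_j)
\]
on $M\times\mathbb{C}^2$. Fourier expansion shows that its eigenvalues are $\pm|k|$ with $k\in X+p$, and that there is an orthonormal basis of eigenfunctions of constant norm. Hence $e(\lambda,x,x)$ is independent of $x$ and is determined by the eigenvalues. The connection of Lemma~\ref{decomposition lemma} is $\partial_j+ip_j$, and its holonomy along $w\in\Lambda$ is $e^{-ip\cdot w}I$.

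Take
\[
p=\bigl(\tfrac12,\tfrac12,\tfrac12\bigr),\qquad p'=\bigl(\tfrac12,-\tfrac12,\tfrac12\bigr).
\]
Since $2p\in X$, the holonomy of $A^{(p)}$ is $\pm I$. By Property 3, $A^{(p)}$ is gauge equivalent to a massless Dirac operator. Since $2p'\notin X$, some holonomy of $A^{(p')}$ has determinant different from $1$, so it does not lie in $\mathrm{Spin}(3)=\mathrm{SU}(2)$. By Property 4 and the uniqueness in Lemma~\ref{decomposition lemma}, $A^{(p')}$ is not gauge equivalent to any massless Dirac operator.

It remains to compare the spectra. For $k\in(\mathbb{Z}+\frac12)^3$ let $\nu(k)$ be the residue of the integer $k_1+k_2+2k_3$ modulo 4. Then $X+p=\{\nu=2\}$ and $X+p'=\{\nu=1\}$. Changing the sign of $k_2$ changes $\nu$ by an odd number, and changing the sign of $k_3$ changes $\nu$ by 2. So $\nu$ takes each of its four values exactly once on every quadruple $(k_1,\pm k_2,\pm k_3)$. This gives a norm-preserving bijection between $X+p$ and $X+p'$, and proves Theorem~\ref{T4}(a).

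\medskip

\emph{Products of spheres.}
The massless Dirac operator $W_{\mathbb{S}^2}$ of the unit 2-sphere has eigenvalues $\pm m$, $m=1,2,\dots$, each of multiplicity $2m$. Let $D$ be its twist by a line bundle of degree $\pm2$ with constant curvature, and let $Z$ be the chirality grading. The spectrum of $D$ is known, see for example \cite{Dolan}. The nonzero eigenvalues are $\pm\sqrt{m^2-1}$, $m=2,3,\dots$, each of multiplicity $2m$. The kernel is two-dimensional and of one chirality, and we choose the sign of the degree so that $Z=+1$ on it.

Since $ZD=-DZ$, the operator $D+Z$ splits on $(\ker D)^\perp$ into $2\times2$ blocks with eigenvalues $\pm m$, $m\ge2$. On $\ker D$ it equals $+1$. So every integer $m\ne-1$ has multiplicity $2|m|$ as an eigenvalue of $D+Z$, and $-1$ is not an eigenvalue. Put
\[
B:=D+Z+I.
\]
The spectrum of $B$ consists of nonzero integers, and $m$ has multiplicity $2|m-1|$. Thus each $m\ge1$ is an eigenvalue of $|B|$ of multiplicity
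\[
2(m-1)+2(m+1)=4m,
\]
exactly as for $|W_{\mathbb{S}^2}|$. The potential of $B$ is $V_0+V_2$ with $V_0=Z$ and $V_2=I$. Changing the Clifford connection affects only $V_1$, so $B$ is not locally a massless Dirac operator. This shows that Theorem~\ref{T2} fails for ungraded operators when $n=2$. The mechanism is visible in (\ref{h1}), where the mass term $V_0$ enters with a negative sign and cancels the contribution of $V_2$.

Now let $n\ge4$ be even. Let $W'$ and $Z'$ be the massless Dirac operator and the chirality grading of the unit sphere $\mathbb{S}^{n-2}$. By (\ref{Lich}), $W'$ has no kernel. On $\mathbb{S}^2\times\mathbb{S}^{n-2}$ consider
\[
A:=B\otimes Z'+I\otimes W',\qquad W=W_{\mathbb{S}^2}\otimes Z'+I\otimes W'.
\]
The second operator is the massless Dirac operator of the product. The first is self-adjoint and of spinor type, with the same metric. Its potential has the nonzero components $V_0=Z\otimes Z'$ and $V_2=I\otimes Z'$. Hence $A$ is not locally a massless Dirac operator, and by Lemma~\ref{decomposition lemma} it is not graded.

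Let $Bu=\beta u$ and $W'v=\rho v$ with $\rho>0$. The plane spanned by $u\otimes v$ and $u\otimes Z'v$ is invariant under $A$, and the eigenvalues of $A$ on it are $\pm\sqrt{\beta^2+\rho^2}$. As $u$ and $v$ run through orthonormal systems of all such eigenfunctions, these planes decompose the Hilbert space. So the spectrum of $A$ depends on $B$ only through the spectrum of $|B|$. The same argument applies to $W$, and therefore $A$ and $W$ are isospectral.

Finally, the group $\mathrm{SU}(2)\times\mathrm{Spin}(n-1)$ acts transitively on the manifold, and unitarily on both bundles, commuting with $A$ and $W$. Each spectral function is therefore a constant multiple of the Riemannian density. The two have the same integral, so they coincide. This proves Theorem~\ref{T4}(b).

\end{document}
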